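\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\cM}{\mathcal M}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cA}{\mathcal A}
\newcommand{\rX}{\mathsf X}
\newcommand{\rY}{\mathsf Y}
\newcommand{\rs}{\mathsf s}
\newcommand{\rt}{\mathsf t}
\newcommand{\rr}{\mathsf r}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\tG}{\widetilde G}
\newcommand{\hG}{\widehat G}
\newcommand{\eps}{\varepsilon}
\newcommand{\Exp}{\operatorname{Exp}}
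\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\im}{\operatorname{im}}

\title{On the Lie Groups with Differentiable\\ Homotopy Fixed Loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the Lie groups $G$ for which the homotopy fixed locus $\cM^{hG}$ of every differentiable $G$-stack $\cM$ is differentiable. They are exactly the compactly generated groups with $H^1(G,V)=H^2(G,V)=0$ for all finite-dimensional representations $V$. These include all compact groups and all connected semisimple groups with finite fundamental group. The stack $\cM$ need not be separated. For compact $G$ and separated $\cM$, we also give a necessary and sufficient condition for differentiability of the stabilizer-theoretic fixed locus $\cM^G$.
\end{abstract}

\section*{Introduction}

An action of a Lie group $G$ on a differentiable stack $\cM$ has two fixed loci. An object of the \emph{homotopy fixed locus} $\cM^{hG}$ is an object $x$ together with isomorphisms $g\cdot x\to x$ that depend smoothly and multiplicatively on $g$. The \emph{stabilizer-theoretic fixed locus} $\cM^G$ is the full substack of families for which such isomorphisms exist locally, with no multiplicativity required. Both notions come from algebraic geometry \cite{Rom05,AKLPR}.

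Parasporo proved that $\cM^{hG}$ is differentiable when $G$ is compact and $\cM$ is separated \cite[Theorem~3.17]{Par}. The two hypotheses allow him to linearize a proper groupoid. We remove the hypothesis on $\cM$ and replace the one on $G$ by the optimal one. Theorem~\ref{thm:main} says that, for an arbitrary Lie group $G$, the stack $\cM^{hG}$ is differentiable for every differentiable $G$-stack $\cM$ if and only if
\[
\begin{gathered}
G\text{ is compactly generated, and}\\
H^1(G,V)=H^2(G,V)=0\text{ for every finite-dimensional representation }V.
\end{gathered}
\]
For groups with finitely many components, Proposition~\ref{prop:connected} makes this explicit. For instance, $SL_n(\R)$ qualifies when $n\ge3$, and $SL_2(\R)$ does not. For compactly presented groups, Theorem~\ref{thm:local} also gives a criterion at a single point.

Parasporo further proved that $\cM^G$ is differentiable when $G$ is compact and connected, $\cM$ is separated, and the isotropy dimension is locally constant on the fixed points \cite[Theorem~2.12]{Par}. This extended the orbifold case of Jiang, Yang and Chen \cite[Theorem~4.9]{JYC}. Theorem~\ref{thm:fixed} replaces connectedness and the dimension hypothesis by a necessary and sufficient condition.

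The cohomological conditions have several precedents. Weil showed that vanishing of $H^1$ gives local rigidity of homomorphisms \cite{Weil}. Stowe studied stationary sets of compactly generated groups acting on manifolds under the same vanishing \cite{Stowe}, and we claim no novelty for actions on manifolds. Obstructions in $H^1$ and $H^2$ occur in Romagny's smoothness theorem for linearly reductive groups acting on algebraic stacks \cite[\S4.3]{Rom22}, and in C\'ardenas's deformation cohomology of groupoid morphisms \cite{Car}. In the smooth category, formal unobstructedness does not by itself produce a manifold. We therefore divide the failure of multiplicativity by its norm and pass to a limiting cocycle. This device goes back to Thurston \cite{Thu}, and in degree two it is used by De Chiffre, Glebsky, Lubotzky and Thom \cite{DGLT}. To treat groups that are not compactly presented, we combine it with a Nakayama lemma for normal subgroups (Proposition~\ref{prop:nakayama}).

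Section~\ref{sec:pres} describes presentations and collects the tools. Section~\ref{sec:fixed} concerns $\cM^G$, Section~\ref{sec:hfix} concerns $\cM^{hG}$, and Section~\ref{sec:examples} gives examples. Appendix~\ref{app} proves the Nakayama lemma.

We use the conventions of \cite{Par}. Manifolds, including Lie groups and arrow manifolds of groupoids, are Hausdorff and second countable, and their dimension is locally constant. A stack is \emph{differentiable} if it has an atlas, that is, a representable surjective submersion from a manifold. It is \emph{separated} if it has a proper presentation. A morphism is \emph{quasi-representable} if its pullback to an atlas is a manifold. A \emph{module} is a continuous finite-dimensional real representation, $H^p(G,V)$ is continuous cohomology with differential $\delta$, and $G^0$ is the identity component.

\section{Group actions and presentations}\label{sec:pres}

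Let $\cM$ be a differentiable $G$-stack, $X_0\to\cM$ any atlas, and $\rX=(X_1\rightrightarrows X_0)$ its groupoid. The manifold $Y_1=(G\times X_0)\times_{\cM}X_0$ consists of isomorphisms $g\cdot x\to y$. We view these as arrows from $x$ to $y$ of degree $\rr=g$. They form a Lie groupoid $\rY$ presenting $[\cM/G]$, and $\rr:\rY\to G$ is a homomorphism with kernel $\rX$. The map
\[
(\rr,\rs):Y_1\longrightarrow G\times X_0
\]
is a base change of the atlas, hence a surjective submersion. Conversely, every homomorphism with this property, called a \emph{Kan fibration} \cite{JYC}, defines an action on the stack of its kernel \cite[Theorem~A.3]{Par}.

Let $H_x\subseteq\hG_x$ be the isotropy groups of $\rX$ and $\rY$ at $x$. If $\rho$ is the anchor of the Lie algebroid of $\rX$, then $\fh_x=\ker\rho_x$ is the Lie algebra of $H_x$ and $N_x=\operatorname{coker}\rho_x$ is the normal space to the orbit. We call $x$ \emph{fixed} if $\rr(\hG_x)=G$. The orbits of $\rX$ and $\rY$ through $x$ then agree, so $\hG_x$ acts on $N_x$ as well as on $\fh_x$.

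A \emph{splitting} is a pair $(x,\sigma)$, where $\sigma:G\to\hG_x$ is a smooth homomorphism with $\rr\sigma=\mathrm{id}$. It makes $\fh_x$ and $N_x$ into $G$-modules. By \cite[Remark~3.11]{Par},
\[
Z:=X_0\times_{\cM}\cM^{hG}
\]
is the sheaf of families of splittings that are smooth as maps $T\times G\to Y_1$. We give the set of splittings the compact-open topology, which is Hausdorff and second countable. We say that $Z$ is \emph{smooth at} $(x,\sigma)$ if some open neighbourhood of $(x,\sigma)$ has a manifold structure representing the families with values in it. If $Z$ is smooth at every point, then it is a manifold.

\begin{lemma}[Exponential charts]\label{lem:exp}
Trivialize the Lie algebroid of a Lie groupoid near an object $x$. Let $\Exp_y(a)$ be the image of $1_y$ under the time-one flow of the right-invariant vector field of the constant section $a$. Then $(y,a)\mapsto\Exp_y(a)$ is a diffeomorphism from a neighbourhood of $(x,0)$ to a neighbourhood of $1_x$. For $\rho_y(a)=0$ it is the exponential of the isotropy group at $y$. For $(y,a)$ near $(x,0)$, the arrow $\Exp_y(a)$ has target $y$ only if $\rho_y(a)=0$.
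\end{lemma}
\begin{proof}
The first two assertions are standard. The third is a period bound of the kind found in \cite{Yorke}. The target of $\Exp_y(a)$ is $c(1)$, where $c$ is the integral curve of $\rho(a)$ with $c(0)=y$. In coordinates this vector field has Lipschitz constant $\ell=O(|a|)$. Gronwall's inequality gives $|\dot c(t)-\dot c(0)|\le(e^\ell-1)|\dot c(0)|$ on $[0,1]$. If $e^\ell<2$ and $\dot c(0)\ne0$, it follows that $c(1)\neq c(0)$.
\end{proof}

Boundedness and convergence of cochains are understood uniformly on compact sets.

\begin{lemma}[Almost cocycles]\label{lem:almost}
Let $V$ be a module and $p\ge1$. Every class in $H^p(G,V)$ has a smooth representative. Suppose that $H^p(G,V)=0$, and let $c_n$ be a bounded sequence of continuous $p$-cochains with $\delta c_n\to0$. After passing to a subsequence, there is a bounded sequence $b_n$ with $c_n-\delta b_n\to0$.
\end{lemma}
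\begin{proof}
We use the usual regularization of homogeneous cochains; compare \cite{Blanc}. Let the variables $k_i\in G$ be integrated against a smooth compactly supported probability density, and put
\begin{align*}
(\mathcal Rc)(g_0,\dots,g_p)&=\int c(g_0k_0,\dots,g_pk_p),\\
(\mathcal Hc)(g_0,\dots,g_{p-1})&=\sum_{i=0}^{p-1}(-1)^i\int c(g_0,\dots,g_i,g_ik_i,\dots,g_{p-1}k_{p-1}).
\end{align*}
The prism identity reads $\mathcal R-\mathrm{id}=\delta\mathcal H+\mathcal H\delta$. Since $\mathcal Rc$ is smooth, the first assertion follows. The sequence $\mathcal Rc_n$ is bounded and equicontinuous on compact sets, so a subsequence converges. Its limit is a cocycle because $\delta\mathcal Rc_n=\mathcal R\delta c_n\to0$. Write the limit as $\delta b$ and take $b_n=b-\mathcal Hc_n$.
\end{proof}

Suppose that $G$ is compactly generated. A \emph{generating neighbourhood} is an open, symmetric, relatively compact neighbourhood $U$ of $e$ that generates $G$. Let $G_U$ be the group with generators $[g]$, $g\in U$, and relations $[g][h]=[gh]$ for $g,h,gh\in U$. The group $G$ is \emph{compactly presented} if $G_U\to G$ is bijective for some $U$; see \cite[Chapter~8]{CH} for this notion.

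\begin{lemma}[Covering groups]\label{lem:cover}
The group $G_U$ is a compactly generated Lie group, and $G_U\to G$ is a covering with countable discrete kernel. Given finitely many $G$-modules $V$, one can choose $U$ so that $H^1(G_U,V)=H^1(G,V)$ for each of them.
\end{lemma}
\begin{proof}
For $g\in U$ and $u$ near $e$ we have $[g][u][g]^{-1}=[gug^{-1}]$. Thus the sets $[O]$, for small neighbourhoods $O$ of $e$, define a group topology for which $G_U\to G$ is a local isomorphism. Finitely many translates of such a set cover $[U]$, so $G_U$ is compactly generated. In particular it is second countable.

The maps $G_U\to G_{U^k}$ are onto, and each element of $\ker(G_U\to G)$ dies in some $G_{U^k}$. So the cocycle spaces $Z^1(G_{U^k},V)\subseteq Z^1(G_U,V)$ decrease, with intersection $Z^1(G,V)$. They are finite-dimensional, since a cocycle is determined by its derivative at $e$ and its values on lifts of finitely many generators of $\pi_0G_U$. Hence they stabilize.
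\end{proof}

\begin{definition}
A Lie group $G$ is \emph{admissible} if it is compactly generated and $H^1(G,V)=H^2(G,V)=0$ for every module $V$.
\end{definition}

Compact groups are admissible, by averaging. For $\tG=G_U$, write $Q=\ker(\tG\to G)$ and $\Delta=\pi_0\tG$. As $\tG^0$ centralizes the discrete normal subgroup $Q$, conjugation gives an action of $\Delta$ on $Q$. Given an ideal $J\subseteq\Q[\Delta]$, a group with a $\Delta$-action is \emph{of type $J$} if it is abelian and torsion-free and $J$ annihilates its tensor product with $\Q$.

\begin{proposition}[A Nakayama lemma]\label{prop:nakayama}
Let $G$ be admissible and $V$ a module. There are a generating neighbourhood $U$ and a two-sided ideal $J\subseteq\Q[\Delta]$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item $H^1(\tG,V)=0$.
\item $J$ annihilates $V^{G^0}$, contains the image of $q-1$ for every $q\in Q$, is finitely generated as a left ideal, and satisfies $J^2=J$.
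\item Let $\nu$ be a map from $Q$ to a totally ordered set with least element $0$. Suppose that the sets $Q_{\le\lambda}=\{\nu\le\lambda\}$ for $\lambda\geq0$ and $Q_{<\lambda}=\{\nu<\lambda\}$ for $\lambda>0$ are $\Delta$-invariant subgroups. Suppose also that $Q_{\le\lambda}/Q_{<\lambda}$ is of type $J$ for every $\lambda>0$. Then $\nu=0$.
\end{enumerate}
\end{proposition}

The proof is in Appendix~\ref{app}. The proposition is needed only for groups that are not compactly presented.

\section{Fixed locus stack}\label{sec:fixed}

In this section $G$ is compact and $\cM$ is separated. For a fixed point $x$, let
\[
F_x=\{v\in N_x\mid\text{the stabilizer of $v$ in $\hG_x$ maps onto }G\},
\]
and let $I_x\subseteq\hG_x$ be the subgroup fixing every element of the cone $F_x$.

\begin{theorem}[Differentiability of the fixed locus]\label{thm:fixed}
The stack $\cM^G$ is differentiable if and only if $\rr(I_x)=G$ at every fixed point $x$. In that case $F_x$ is the linear subspace $N_x^{I_x}$, and $\cM^G\to\cM$ is a quasi-representable closed embedding.
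\end{theorem}
\begin{proof}
By the relative slice lemma \cite[Lemma~1.16]{Par}, the point $x$ has a $G$-invariant neighbourhood $[B/H_x]$, where $B\subseteq N_x$ is an invariant ball. Its quotient by $G$ is $[B/\hG_x]$, compatibly with $\rr$. Hence a family $u:T\to B$ belongs to $\cM^G$ exactly when, after any base change, every smooth map to $G$ lifts locally to a smooth map $l$ to $\hG_x$ with $l\cdot u=u$.

Suppose that $\rr(I_x)=G$ for all fixed $x$. Then $N_x^{I_x}\subseteq F_x$, and the reverse inclusion holds by definition. Local sections of $I_x\to G$ show that every family in $F_x\cap B$ is fixed. Thus $B\times_{\cM}\cM^G=F_x\cap B$. The fixed points form a closed set \cite[Lemma~2.11]{Par}. Countably many slices, together with an atlas of the complement of this set, give an atlas of $\cM$. Its pullback to $\cM^G$ is a closed embedded submanifold and an atlas of $\cM^G$.

Conversely, let $W_0\to\cM^G$ be an atlas. Put $W=B\times_{\cM}W_0$, with projection $u:W\to B$, and choose $w_0\in u^{-1}(0)$. For $v\in F_x$, the family $t\mapsto tv$ is fixed, because the stabilizer of $v$ maps submersively onto $G$. This family therefore lifts locally to a curve through $w_0$, so $F_x\subseteq\im du_{w_0}$. The family $u$ is itself fixed. So for each $g\in G$ there is a smooth map $l$, defined near $w_0$, with $\rr(l(w))=g$ and $l(w)u(w)=u(w)$. Differentiating at $w_0$, where $u$ vanishes, shows that $l(w_0)$ fixes $\im du_{w_0}$ pointwise. Thus $l(w_0)\in I_x$.
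\end{proof}

Under the hypotheses of \cite[Theorem~2.12]{Par}, the dimension count given there shows that $\hG_x^0\subseteq I_x$, so the condition holds.

\section{Homotopy fixed locus stack}\label{sec:hfix}

\subsection{The classification}

\begin{theorem}[Differentiability of the homotopy fixed locus]\label{thm:main}
For a Lie group $G$, the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $G$ is admissible.
\item $\cM^{hG}$ is differentiable for every differentiable $G$-stack $\cM$.
\end{enumerate}
When they hold, the evaluation map $\cM^{hG}\to\cM$ is quasi-representable. If $\cM$ is separated or \'etale, then so is $\cM^{hG}$. At a splitting $(x,\sigma)$, the isotropy group of $\cM^{hG}$ is the centralizer of $\sigma(G)$ in $H_x$, and the normal space is $N_x^{\sigma(G)}$.
\end{theorem}

Sufficiency will follow from case (A) of the next theorem.

\begin{theorem}[Smoothness of the space of splittings]\label{thm:local}
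Let $(x,\sigma_0)$ be a splitting. Assume one of the following:
\begin{enumerate}[label=(\Alph*)]
\item $G$ is admissible;
\item $G$ is compactly presented and $H^1(G,N_x)=H^2(G,\fh_x)=0$.
\end{enumerate}
Then $Z$ is smooth at $(x,\sigma_0)$.
\end{theorem}

\subsection{The space of splittings}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Write $N=N_x$ and $\fh=\fh_x$. In case (A), take $U$ and $J$ from Proposition~\ref{prop:nakayama} with $V=\fh$. In case (B), take $U$ with $Q=1$; Steps 4 and 7 are then unnecessary.

\medskip
\emph{1. Coordinates.}
Let $\Sigma\subseteq X_0$ be a small submanifold through $x$ complementary to the orbit, and let $Z_\Sigma$ be the sheaf of splittings based in $\Sigma$. The submersion $\rt:\rs^{-1}(\Sigma)\cap X_1\to X_0$ has a section $b$, on a neighbourhood $O$ of $x$, which extends the units over $\Sigma\cap O$. After shrinking $O$, the map $\rs b:O\to\Sigma$ is a submersion. Conjugation by $b$ identifies the part of $Z$ over $O$ with $O\times_\Sigma Z_\Sigma$. It therefore suffices to treat $Z_\Sigma$. Passing to the atlas $X_0\sqcup\Sigma$, we may assume that $\rho_x=0$. We identify a neighbourhood of $x$ with a neighbourhood of $0\in N$, and trivialize the algebroid of $\rX$ there with fiber $\fh$.

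Choose an Ehresmann connection for $(\rr,\rs)$ for which the unit section is horizontal. Lift the path $t\mapsto(g,tv)$ starting at $\sigma_0(g)$, and call its endpoint $\theta(g,v)$. Then $\theta$ is a section of $(\rr,\rs)$ near $G\times\{0\}$, and $\theta(e,v)=1_v$. By Lemma~\ref{lem:exp},
\[
\phi(g,v,\xi)=\Exp_{\rt\theta(g,v)}(\xi)\,\theta(g,v)
\]
is an open embedding of a neighbourhood of $G\times\{(0,0)\}\subseteq G\times N\times\fh$ into $Y_1$. Define $\tau=\rt\phi$, and define $m$ by
\[
\phi\bigl(g,\tau(h,v,\eta),\xi\bigr)\,\phi(h,v,\eta)=\phi\bigl(gh,v,m(g,h,v,\xi,\eta)\bigr).
\]
Since $\phi(g,0,\xi)=\exp(\xi)\sigma_0(g)$, the first-order expansions at the origin are
\begin{equation}\label{eq:lin}
\tau(g,v,\xi)=gv+\cdots,\qquad m(g,h,v,\xi,\eta)=\xi+g\eta+\kappa(g,h)v+\cdots,
\end{equation}
with $\kappa:G^2\to\Hom(N,\fh)$ smooth. The groupoid axioms give
\begin{gather}
m(g,e,v,\xi,0)=\xi=m(e,g,v,0,\xi),\label{eq:unit}\\
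\tau\bigl(gh,v,m(g,h,v,\xi,\eta)\bigr)=\tau\bigl(g,\tau(h,v,\eta),\xi\bigr),\label{eq:target}\\
m\bigl(gh,k,v,m(g,h,\tau(k,v,\zeta),\xi,\eta),\zeta\bigr)
=m\bigl(g,hk,v,\xi,m(h,k,v,\eta,\zeta)\bigr).\label{eq:assoc}
\end{gather}
Differentiating \eqref{eq:assoc} in $v$ at the origin yields
\begin{equation}\label{eq:kappa}
\delta(\kappa v)(g,h,k)=\kappa(g,h)\,(\delta v)(k).
\end{equation}

\medskip
\emph{2. A finite-dimensional manifold containing the splittings.}
Put $C=\overline U$ and $C^{(2)}=\{(g,h)\in C^2\mid gh\in C\}$. Consider the Banach spaces
\[
\mathcal B=N\times C^0(C,\fh),\qquad \mathcal B'=C^0(C,N)\times C^0(C^{(2)},\fh).
\]
The \emph{defect} of a small $z=(v,\xi)\in\mathcal B$ is $E(z)=(\alpha,\beta)\in\mathcal B'$, where
\begin{equation}\label{eq:defect}
\alpha(g)=\tau(g,v,\xi(g))-v,\qquad
\beta(g,h)=m(g,h,v,\xi(g),\xi(h))-\xi(gh).
\end{equation}
The map $E$ is smooth, and its derivative at $0$ is
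\[
D(v,\xi)=(\delta v,\ \delta\xi+\kappa v).
\]
Every splitting that is close to $\sigma_0$ on $C$ gives a zero of $E$. Conversely, if $E(z)=0$, then $g\mapsto\phi(g,v,\xi(g))$ induces a continuous homomorphism $\sigma_z:\tG\to\hG_v$, and $\rr\sigma_z$ is the covering map.

Let $\chi$ be a continuous function on $G$ that is positive on $U$ and zero elsewhere. For $g\in C$ the open set $U\cap g^{-1}U$ is nonempty. So, using left Haar measure, we can define
\[
K(g,h)=\frac{\chi(h)\chi(gh)}{\int\chi(k)\chi(gk)\,dk},\qquad
L(\alpha,\beta)=\Bigl(0,\ g\mapsto\int K(g,h)\beta(g,h)\,dh\Bigr).
\]
We have
\[
\int K(g,h)\,\delta\xi(g,h)\,dh=\xi(g)+\int K(g,h)\,g\xi(h)\,dh-\int K(g,g^{-1}h)\,\xi(h)\,dh.
\]
Integral operators with continuous kernel are compact, so $LD-\mathrm{id}$ is compact. Hence $\ker D$ is finite-dimensional and $\im D$ is closed and complemented. Let $P$ be a bounded projection onto $\im D$. By the implicit function theorem, the equation $PE=0$ defines near $0$ a finite-dimensional submanifold $S\subseteq\mathcal B$ with $T_0S=\ker D$.

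We claim that $E$ vanishes on $S$ near $0$. Otherwise there are $z_n=(v_n,\xi_n)\in S$ with
\[
z_n\to0,\qquad \eps_n:=\|E(z_n)\|>0.
\]
Steps 3--6 derive a contradiction. In these steps $O$ and $o$ refer to $n\to\infty$. The estimates are uniform for group elements in a compact set and for words of bounded length, unless the words or elements are called fixed.

\medskip
\emph{3. Words.}
For a nonempty word $w$ with letters in $C$, let $\bar w\in G$ be the product of its letters. Define $\xi_n^w\in\fh$ recursively, for large $n$, by
\[
\xi_n^g=\xi_n(g),\qquad \xi_n^{g\cdot w}=m(g,\bar w,v_n,\xi_n(g),\xi_n^w).
\]
Then $\xi_n^w\to0$. Induction on the length of $w$, using \eqref{eq:target} and then \eqref{eq:assoc}, gives
\begin{align}
\tau(\bar w,v_n,\xi_n^w)&=v_n+O(\eps_n),\label{eq:loop}\\
\xi_n^{w\cdot w'}&=m(\bar w,\bar w',v_n,\xi_n^w,\xi_n^{w'})+O(\eps_n).\label{eq:prod}
\end{align}
A \emph{move} replaces adjacent letters $g,h$ with $gh\in C$ by the single letter $gh$, or does the reverse. By \eqref{eq:defect} and \eqref{eq:prod}, a move changes $\xi_n^w$ by $O(\eps_n)$. Two words with letters in $U$ that represent the same element of $\tG$ are related by finitely many moves. Thus, for a fixed $p\in\tG$, a representing word defines $\xi_n^p$ up to $O(\eps_n)$. Moreover $\xi_n^e=O(\eps_n)$, because the defect of $z_n$ at $(e,e)$ is $\xi_n(e)+o(|\xi_n(e)|)$.

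\medskip
\emph{4. For each fixed $p\in Q$ we have $\xi_n^p=O(\eps_n)$, along a subsequence.}
Put $|p|_n=|\xi_n^p|+\eps_n$. For fixed $p,p'\in Q$ and $g\in\tG$, equations \eqref{eq:lin}, \eqref{eq:unit} and \eqref{eq:prod} give
\begin{equation}\label{eq:additive}
\begin{aligned}
\xi_n^{pp'}&=\xi_n^p+\xi_n^{p'}+o(|p|_n+|p'|_n)+O(\eps_n),\\
\xi_n^{gpg^{-1}}&=g\,\xi_n^p+o(|p|_n)+O(\eps_n).
\end{aligned}
\end{equation}
For the second line, apply \eqref{eq:prod} to both sides of $g\cdot p=(gpg^{-1})\cdot g$.

Since $Q$ is countable, we may pass to a subsequence along which all ratios $|p|_n/|p'|_n$ converge in $[0,\infty]$, and all bounded sequences $\xi_n^p/|p'|_n$ converge. Let $\nu(p)$ be the class of the sequence $|p|_n$ up to ratios bounded above and below. These classes are totally ordered, and the least one is that of $\eps_n$. By \eqref{eq:additive}, the sets $Q_{\le\lambda}$ are $\Delta$-invariant subgroups. If $\lambda=\nu(p')>0$, then
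\[
Q_{\le\lambda}\longrightarrow\fh,\qquad p\longmapsto\lim_n\xi_n^p/|p'|_n
\]
is a $\tG$-equivariant homomorphism with kernel $Q_{<\lambda}$. Its image lies in $\fh^{G^0}$ because $\tG^0$ centralizes $Q$. So the quotient is of type $J$. Proposition~\ref{prop:nakayama}(c) gives $\nu=0$, as required.

\medskip
\emph{5. Extension to $G$.}
By Step 4, \eqref{eq:unit} and \eqref{eq:prod},
\begin{equation}\label{eq:words}
\xi_n^w=\xi_n^{w'}+O(\eps_n)\qquad\text{if }\bar w=\bar w',
\end{equation}
for fixed words with letters in $U$. We show that this holds uniformly for words of bounded length with letters in $C$.

By compactness, it suffices to prove uniformity near one pair $(w_0,w_0')$ with $\bar w_0=\bar w_0'$. Each $g_0\in C$ has the form $g'g''$ with $g',g''\in U$, and one move splits any letter $g$ near $g_0$ as $g'\cdot(g'^{-1}g)$. So we may assume that $w_0$ and $w_0'$ have letters in $U$. If $g$ is near $g_0\in U$ and $u$ is near $e$, two moves change $u\cdot g$ into $g_0\cdot(g_0^{-1}ug)$. Working from left to right, a bounded number of moves changes any $w$ near $w_0$ into $w_0\cdot u$, where $u=\bar w_0^{-1}\bar w$. If $w'$ is near $w_0'$ and $\bar w'=\bar w$, then $w'$ becomes $w_0'\cdot u$ with the same $u$. Now \eqref{eq:prod}, and \eqref{eq:words} for the fixed pair $(w_0,w_0')$, give the uniform estimate.

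Choose a locally finite partition of unity $\chi_i$ on $G$ and words $w_i$ with $\operatorname{supp}\chi_i\subseteq\bar w_iU$. Set
\[
\tilde\xi_n(g)=\sum_i\chi_i(g)\,\xi_n^{w_i\cdot(\bar w_i^{-1}g)}.
\]
On any compact set, this function is defined and continuous for large $n$, and it tends to $0$. By \eqref{eq:words},
\begin{equation}\label{eq:ext}
\tilde\xi_n(\bar w)=\xi_n^w+O(\eps_n).
\end{equation}

\medskip
\emph{6. The defect vanishes.}
Let $(\alpha_n,\beta_n)$ be given by \eqref{eq:defect} for $(v_n,\tilde\xi_n)$, now with $g,h$ ranging over $G$. After multiplying by cutoff functions that exhaust $G$ and $G^2$, we regard these as globally defined cochains. They are $O(\eps_n)$ by \eqref{eq:loop}, \eqref{eq:prod} and \eqref{eq:ext}. Substitute $\tilde\xi_n(g),\tilde\xi_n(h),\tilde\xi_n(k)$ for $\xi,\eta,\zeta$ in \eqref{eq:target} and \eqref{eq:assoc}, and expand using \eqref{eq:lin}. This gives
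\begin{align*}
\alpha_n(gh)&=\alpha_n(g)+g\alpha_n(h)+o(\eps_n),\\
\beta_n(gh,k)+\beta_n(g,h)+\kappa(g,h)\alpha_n(k)&=\beta_n(g,hk)+g\beta_n(h,k)+o(\eps_n).
\end{align*}
By the first equation and Lemma~\ref{lem:almost}, along a subsequence there are bounded $y_n\in N$ with $\alpha_n/\eps_n-\delta y_n\to0$. The second equation and \eqref{eq:kappa} then give $\delta(\beta_n/\eps_n-\kappa y_n)\to0$. Applying the lemma again, we find continuous $\eta_n:G\to\fh$ with
\[
\beta_n/\eps_n-\kappa y_n-\delta\eta_n\to0.
\]
Thus the restriction of $(\alpha_n,\beta_n)$ to $C$ and $C^{(2)}$ lies within $o(\eps_n)$ of $\im D$. By \eqref{eq:ext} we have $\xi_n-\tilde\xi_n=O(\eps_n)$ on $C$, so
\[
E(z_n)=(\alpha_n,\beta_n)+D(0,\xi_n-\tilde\xi_n)+o(\eps_n).
\]
Hence $(1-P)E(z_n)=o(\eps_n)$. But $PE(z_n)=0$ and $\|E(z_n)\|=\eps_n$, a contradiction.

We may therefore shrink $S$ to a ball on which $E=0$. The map $(z,g)\mapsto\sigma_z(g)$ is continuous on $S\times\tG$, and it is smooth in $z$ for each $g$.

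\medskip
\emph{7. Descent from $\tG$ to $G$.}
For $z=(v,\xi)\in S$, the group $\tG$ acts on $\fh_v$ by conjugation through $\sigma_z$, continuously in all variables. Let $V_z\subseteq\fh_v$ be the subspace of $\tG^0$-invariants. We first show that $J$ annihilates $V_z$ for $z$ near $0$.

Choose a fiber metric on the algebroid. As $z\to0$, every limit of unit vectors of $V_z$ belongs to $\fh^{G^0}$. So the norm of any given element of $J$, acting on $V_z$, tends to $0$. Let $j_1,\dots,j_l$ generate $J$ as a left ideal. Since $J=J^2$, we can write $j_a=\sum_bu_{ab}j_b$ with $u_{ab}\in J$. For $z$ near $0$ and $\zeta\in V_z$ we obtain
\[
\max_a|j_a\zeta|\le\tfrac12\max_b|j_b\zeta|.
\]
Thus $JV_z=0$. Shrink the ball $S$ so that this holds throughout.

Take a path $z(s)$, $0\le s\le1$, in $S$ with $z(0)=0$. For $p\in Q$, let $t(p)$ be the largest $t$ such that $\sigma_{z(s)}(p)$ is a unit for all $s\le t$. The maximum exists because $X_1$ is Hausdorff, so that the units form a closed set. Put $\nu(p)=1-t(p)$. The sets $Q_{\le\lambda}$ and $Q_{<\lambda}$ are normal subgroups of $\tG$.

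Let $0<\lambda\le1$, $t=1-\lambda$ and $p\in Q_{\le\lambda}$. By Lemma~\ref{lem:exp}, for $s$ slightly larger than $t$ we have
\[
\sigma_{z(s)}(p)=\exp\zeta_s(p)
\]
for a unique small vector $\zeta_s(p)$ in the isotropy Lie algebra, and $\zeta_s(p)\to0$ as $s\to t$. Uniqueness gives $\zeta_s(gpg^{-1})=g\zeta_s(p)$ for $s$ near $t$, uniformly for $g$ in a compact set. Taking a compact neighbourhood of $e$ in $\tG^0$, we see that $\zeta_s(p)\in V_{z(s)}$.

If also $p'\in Q_{\le\lambda}$, then $p'-1\in J$, so $e^{\operatorname{ad}\zeta_s(p')}$ fixes $\zeta_s(p)$. Since $\operatorname{ad}\zeta_s(p')$ is small, the two vectors commute, and $\zeta_s(pp')=\zeta_s(p)+\zeta_s(p')$. The germ of $\zeta_s(p)$ to the right of $t$ is therefore an equivariant homomorphism from $Q_{\le\lambda}$ to a vector space annihilated by $J$. Its kernel is $Q_{<\lambda}$. By Proposition~\ref{prop:nakayama}(c), $\nu=0$.

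Hence, for every $z\in S$, the homomorphism $\sigma_z$ kills $Q$ and is a splitting.

\medskip
\emph{8. Smooth families.}
Fix $z_*\in S$ and an exponential chart of $\rY$ at its base point. For $z$ near $z_*$ and small $\gamma\in\fg$, continuity keeps the path $\sigma_z(\exp t\gamma)$, $0\le t\le1$, inside a smaller concentric chart. So $d\sigma_z(\gamma)$ is the fiber coordinate of $\sigma_z(\exp\gamma)$, and it depends smoothly on $z$. By linearity in $\gamma$, the formula
\[
\sigma_z(g\exp\gamma)=\sigma_z(g)\Exp\bigl(d\sigma_z(\gamma)\bigr)
\]
shows that $(z,g)\mapsto\sigma_z(g)$ is smooth.

Conversely, a smooth family of splittings near $\sigma_0$ restricts on $C$ to a smooth map into $\mathcal B$. Its values are zeros of $E$, so it is a smooth map into $S$. The two constructions are mutually inverse and continuous. Thus $S$ represents a neighbourhood of $(x,\sigma_0)$ in $Z$.
\end{proof}

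\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming \textup{(i)}]
By Theorem~\ref{thm:local}, $Z$ is a manifold. So evaluation is quasi-representable, and $Z\to\cM^{hG}$ is an atlas, being a base change of $X_0\to\cM$. Its groupoid is the action groupoid $\rX\ltimes Z$ for conjugation. This gives the isotropy groups. An action groupoid of a proper or \'etale groupoid is again proper or \'etale.

In the coordinates above, the tangent space of $Z$ is $\ker D$. The projection $(v,\xi)\mapsto v$ sends it into $N^G$. For $v\in N^G$, the cochain $\kappa v$ is a cocycle by \eqref{eq:kappa}, hence a coboundary. So the projection is onto $N^G$. An element $(0,\xi)$ of $\ker D$ defines a cocycle on $\tG$. By Proposition~\ref{prop:nakayama}(a), it has the form $\xi(g)=\eta-g\eta$. These are exactly the vectors tangent to the conjugation orbit. The normal space is therefore $N^G$.
\end{proof}

\subsection{Necessity}

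\begin{lemma}\label{lem:hessian}
Let $\pi:\cY\to\R$ be a morphism of stacks with nonnegative values at all points. Suppose that $\cY$ has a point $y_0$ such that, for every $k$, some family $\R^k\to\cY$ sends $0$ to $y_0$ and has composite $u\mapsto|u|^2$ with $\pi$. Then $\cY$ is not differentiable.
\end{lemma}
\begin{proof}
Suppose that $W\to\cY$ is an atlas, and lift $y_0$ to $w_0\in W$. The function induced by $\pi$ on $W$ has a minimum at $w_0$. Each of the given families lifts locally through $w_0$, so the Hessian at $w_0$ pulls back to a positive definite form on $\R^k$. Thus $\dim T_{w_0}W\ge k$ for all $k$, which is impossible.
\end{proof}

Fix a smooth function $f:\R\to[0,1)$ with zero set $[0,\infty)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}, \textup{(ii)}$\Rightarrow$\textup{(i)}]
Suppose that $G$ is not admissible. In each of three cases we construct $\cM$ with a real coordinate $t$. Homotopy fixed points will exist only for $t\ge0$, and an explicit formula will lift every smooth nonnegative function $t$ to $\cM^{hG}$. Lemma~\ref{lem:hessian} then shows that $\cM^{hG}$ is not differentiable.

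\emph{1. $H^1(G,V)\ne0$.}
Choose a smooth cocycle $c$ that is not a coboundary. Let $G$ act on the manifold $\cM=\R\times V$ by
\[
g\cdot(t,v)=(t,\ gv+f(t)c(g)).
\]
A fixed point makes $f(t)c$ a coboundary, so $t\ge0$. The required lift is $(t,0)$.

\emph{2. $H^2(G,V)\ne0$.}
Choose a smooth normalized cocycle $c$ that is not a coboundary. Make $\R\times V\times G$ into a bundle of groups over $\R$ by
\[
(t,v,g)(t,w,h)=(t,\ v+gw+f(t)c(g,h),\ gh).
\]
The projection to $G$ is a Kan fibration, and it defines an action on $\cM=\R\times\mathcal BV$. A splitting at $t$ exists exactly when $f(t)=0$. The required lift is the splitting $g\mapsto(t,0,g)$.

\emph{3. $G$ is not compactly generated.}
A compact exhaustion expresses $G$ as an increasing union of proper open subgroups $G_n$, $n\geq1$. Put $I=(-1,\infty)$ and $\Omega=\bigcup_n(-1/n,\infty)\times G_n$. Then
\[
X_1=\{(t,a,b)\in I\times G\times G\mid(t,a^{-1}b)\in\Omega\}
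\]
is open in $I\times G\times G$. It is an equivalence relation, and a Lie groupoid, over $X_0=I\times G$. Left translation gives a strict $G$-action. The fiber of $\Omega$ over $t$ equals $G$ precisely when $t\ge0$, so only these $t$ support fixed points. The required lift is $(t,e)$, with the fixing arrows $(t,g,e)$.
\end{proof}

\subsection{Groups with finitely many components}

For a Lie algebra $\fg$, write $\fg^{\mathrm{ab}}=\fg/[\fg,\fg]$.

\begin{proposition}\label{prop:connected}
Let $G$ have finitely many components, and let $\fk\subseteq\fg$ be the Lie algebra of a maximal compact subgroup. Then $G$ is admissible if and only if $\fg$ is reductive and $\fk^{\mathrm{ab}}\to\fg^{\mathrm{ab}}$ is an isomorphism. In particular, a connected semisimple group is admissible if and only if its fundamental group is finite.
\end{proposition}
\begin{proof}
By transfer and Shapiro's lemma, $G$ is admissible if and only if $G^0$ is. So assume that $G$ is connected, and hence compactly generated. If $H^1(G,-)$ vanishes, then every module is semisimple, and the adjoint module shows that $\fg$ is reductive. We may therefore assume that $\fg$ is reductive.

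By van Est's theorem, $H^p(G,V)=H^p(\fg,\fk;V)$ \cite[Chapter~IX]{BW}. By long exact sequences, it suffices to test irreducible $V$. If $V$ is nontrivial, then either a central element of $\fg$ or the Casimir element of $[\fg,\fg]$ acts invertibly on it. All the cohomology then vanishes by Wigner's lemma \cite[Chapter~I, \S4]{BW}.

For trivial coefficients, the Hochschild--Serre spectral sequence of $\fk\subseteq\fg$ \cite{HS} gives the exact sequence
\[
0\to H^1(\fg,\fk)\to(\fg^{\mathrm{ab}})^*\to(\fk^{\mathrm{ab}})^*\to H^2(\fg,\fk)\to H^2(\fg).
\]
If both relative groups vanish, the middle map is bijective. Conversely, suppose that it is bijective. Then $H^1(\fg,\fk)=0$, and $H^2(\fg,\fk)$ embeds in the kernel of restriction $H^2(\fg)\to H^2(\fk)$. This restriction is the isomorphism $\Lambda^2(\fg^{\mathrm{ab}})^*\to\Lambda^2(\fk^{\mathrm{ab}})^*$, so $H^2(\fg,\fk)=0$. The last assertion follows from $\dim\fk^{\mathrm{ab}}=\operatorname{rank}\pi_1G$.
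\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}[Homomorphisms into a groupoid]
Apply Theorem~\ref{thm:main} to a trivial action. For admissible $G$ and any Lie groupoid $\rX$, the pairs $(x,\sigma)$ with $\sigma\in\Hom(G,H_x)$ form a manifold, and the mapping stack $\underline{\Hom}(\mathcal BG,[X_0/X_1])$ is differentiable. The groups $H_x$ may be noncompact and of varying dimension. One may take for $G$ a compact group, a connected complex semisimple group, $SL_n(\R)$ with $n\ge3$, or the universal cover of $SL_2(\R)$.
\end{example}

\begin{example}[An obstruction invisible on manifolds]
Let $G=SL_2(\R)$. All its modules are semisimple, so $H^1$ vanishes, and Theorem~\ref{thm:local}(B) applies to every action on a manifold. Let $c$ generate the kernel of the universal cover $G'\to G$. Divide $\R\times G'\times\mathbb S^1$ by the action of $\mathbb Z$ generated by
\[
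(t,g,\lambda)\longmapsto(t,\ gc,\ \lambda e^{if(t)}).
\]
The result is a Kan fibration over $G$, which defines an action on the separated stack $\cM=\R\times\mathcal B\mathbb S^1$. Since $G'$ is perfect, a splitting at $t$ exists exactly when $f(t)=0$. By Lemma~\ref{lem:hessian}, $\cM^{hG}$ is not differentiable.
\end{example}

\begin{example}[The criterion for $\cM^G$]
For the trivial action of a compact group on $[\mathbb C/\mathbb S^1]$, the group $I_x$ contains a copy of $G$ at every point. So Theorem~\ref{thm:fixed} applies although the isotropy dimension jumps.

Now let $G=\mathbb S^1$ act by scalars on $\cM=[\mathbb C^2/SU(2)]$. Every point is fixed, since $SU(2)$ is transitive on spheres. However, $I_0=\{\pm(1,1)\}\subseteq SU(2)\times G$ is finite. Thus $\cM^G$ is not differentiable, even though it has the same points as $\cM$.
\end{example}

\begin{example}[Separatedness is needed for $\cM^G$]
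Let $\R$ act on the line by the flow of $f(t)\partial_t$. Then $G=\R/\mathbb Z$ acts on the \'etale stack $\cM=[\R/\mathbb Z]$ defined by the time-one map. The fixed families are those with values in $[0,\infty)$, so $\cM^G$ is not differentiable, by Lemma~\ref{lem:hessian}. Yet $G$ is compact and connected, and $\hG_x$ acts trivially on $N_x$ at every fixed point. Thus, in contrast with Theorem~\ref{thm:main}, separatedness cannot be dropped from Theorem~\ref{thm:fixed}.
\end{example}

\appendix
\section{A Nakayama lemma for normal subgroups}\label{app}

\begin{proof}[Proof of Proposition~\ref{prop:nakayama}]
\emph{1. The ideal.}
Adding a trivial summand to $V$, we may assume that $V_0=V^{G^0}$ is nonzero. The group $\Pi=\pi_0G$ is finitely generated, and $H^1(\Pi,\End V_0)$ embeds in $H^1(G,\End V_0)=0$. By Weil's theorem \cite{Weil}, the conjugates of the representation $V_0$ form an open subset of $\Hom(\Pi,GL(V_0))$. The latter is a real algebraic set defined over $\Q$. By Tarski's transfer principle, the open subset contains a point with algebraic coordinates. So, in some basis, $\Pi$ acts by matrices over a number field. Consequently the $\Q$-span $\cA\subseteq\End V_0$ of its image is a finite-dimensional $\Q$-algebra.

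Make $W=\cA\otimes_\Q\R$ a $G$-module by left multiplication. Every $G$-module is semisimple because $H^1(G,-)=0$. Hence $W$ and $\cA$ are semisimple algebras. By Lemma~\ref{lem:cover}, choose $U$ so that $H^1(\tG,-)$ vanishes on $V$, $W$ and $\End W$. This gives (a). Put
\[
J=\ker(\Q[\Delta]\to\cA).
\]
This ideal annihilates $V_0$ and contains $q-1$ for $q\in Q$.

Choose $g_1=1,g_2,\dots,g_k\in\Delta$ mapping to a basis of $\cA$, and a finite symmetric generating set $\Phi$ of $\Delta$. There are integers $d>0$ and $a_{hij}$ such that
\begin{equation}\label{eq:gens}
d\,hg_i-\sum_ja_{hij}\,g_j\in J\qquad(h\in\Phi,\ 1\le i\le k).
\end{equation}
These elements generate $J$ as a left ideal, since the quotient by the left ideal they generate is spanned by the $g_j$.

Thus $J/J^2$ is a finitely generated $\cA$-module, and $(J/J^2)\otimes\R$ is a direct summand of a power of $W$. Since $H^1(\tG,\End W)=0$, the extension of left $\Delta$-modules
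\[
0\to J/J^2\to\Q[\Delta]/J^2\to\cA\to0
\]
splits after tensoring with $\R$. So $J$ annihilates the middle term, which means that $J=J^2$. This proves (b).

\medskip
\emph{2. Every equivariant homomorphism $\psi:Q\to W$ is zero.}
The quotient of $W\rtimes\tG$ by the graph of $\psi$ is an extension of $G$ by $W$. It has a continuous section because $W$ is contractible, and it splits because $H^2(G,W)=0$. A splitting gives a continuous cocycle $\tG\to W$ that extends $\psi$. This cocycle is a coboundary, so it vanishes on $Q$.

\medskip
\emph{3. Unique roots.}
Let $\nu$ be as in (c). By (b), $Q$ acts trivially on every group of type $J$. Thus $Q_{\le\mu}/Q_{<\mu}$ is central in $Q/Q_{<\mu}$ for $\mu>0$.

We claim that roots are unique in each $Q/Q_{\le\lambda}$. Suppose that $a^n=b^n$ in this group for some $n\ge1$, while $c=b^{-1}a$ has $\mu=\nu(c)>\lambda$. Modulo $Q_{<\mu}$ the element $c$ is central, so $c^n=1$ there. This contradicts torsion-freeness of $Q_{\le\mu}/Q_{<\mu}$.

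In a group with unique roots, two elements commute as soon as positive powers of them commute. So if $B$ is an abelian subgroup, the set $\sqrt B$ of elements having a positive power in $B$ is a torsion-free abelian subgroup.

\medskip
\emph{4. The normal closure of one element.}
Fix $q\in Q$. Let $M$ be the subgroup generated by its $\Delta$-orbit, and put $q_i=g_i\cdot q$. Consider the finite set
\[
R=\Bigl\{[q_i,q_j],\quad(h\cdot q_i)^{-d}\prod_jq_j^{a_{hij}}\Bigr\}\subseteq M,
\qquad \lambda=\max\nu(R).
\]
In $Q/Q_{\le\lambda}$ the $q_i$ generate an abelian group $B$. The second family of relations makes $\sqrt B$ invariant under $\Delta$, so $\sqrt B$ contains the image of $M$. The same relations say that the elements \eqref{eq:gens} annihilate $q$ in $\sqrt B\otimes\Q$. Hence so does $J$. As $J$ is two-sided, the image of $M$ in $Q/Q_{\le\lambda}$ is of type $J$.

Suppose that $\lambda>0$. The image $M'$ of $M$ in $Q/Q_{<\lambda}$ is then a central extension of a group of type $J$ by a group of type $J$. In particular it is torsion-free and nilpotent. Its rational Mal'cev Lie algebra, into which $M'$ embeds equivariantly by the logarithm, is an extension of two $\Delta$-modules annihilated by $J$. It is therefore annihilated by $J^2=J$. Hence $Q$ acts trivially on $M'$, so $M'$ is abelian and of type $J$. All elements of $R$ are then trivial in $M'$, that is, $R\subseteq Q_{<\lambda}$. This contradicts the choice of $\lambda$. Thus $\lambda=0$.

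\medskip
\emph{5. Conclusion.}
By Step 4, the group $Q/Q_{\le0}$ is generated by invariant subgroups of type $J$, and these are central. So it is abelian, and it is torsion-free by Step 3. Its tensor product with $\Q$ is a module over the semisimple algebra $\cA$. If it were nonzero, it would admit a nonzero homomorphism to $\cA\subseteq W$, contrary to Step 2. Hence $Q=Q_{\le0}$.
\end{proof}

\end{document}
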